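\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=.6em}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BP}{\mr{BP}}
\newcommand{\Sp}{\mr{Sp}}
\newcommand{\rk}{\mr{rk}_p}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\eitem}{\stepcounter{equation}\item}
\DeclareMathOperator{\Sub}{Sub}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the equivariant Smash Product Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
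Behrens and Carlisle proved that localization at the equivariant Johnson-Wilson theory $E(\ul{n})$ is smashing, for every finite abelian $p$-group and every admissible height function $\ul{n}$. We deduce this directly from the non-equivariant theorem of Hopkins and Ravenel. The only computation involved is a count of the roots of a polynomial over a field. We also explain how the argument extends to all finite groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Smash Product Theorem of Hopkins and Ravenel \cite{Ravenel} identifies the $E(n)$-localization $L_nX$ of a spectrum with $L_nS \wedge X$. For a genuine $A$-spectrum, with $A$ a finite abelian $p$-group, one may prescribe a separate height $\ul{n}(B)$ for the geometric fixed points at each subgroup $B$. This gives a Bousfield localization $L_{\ul{n}}$, with respect to an $A$-spectrum $E(\ul{n})$. The function $\ul{n}$ is called \emph{admissible} if
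\begin{equation}\label{eq:adm}
\ul{n}(B) \le \ul{n}(C) + \rk(C/B) \quad \text{whenever } B \le C \le A.
\end{equation}

Carrick \cite{Carrick} showed that $L_{\ul{n}}$ is smashing when $A$ is cyclic and $\ul{n}$ is admissible. Balderrama \cite{Balderrama} treated localization at Borel Morava $E$-theory when $A$ is elementary abelian. Behrens and Carlisle \cite[Thm.~7.11, Cor.~7.21]{BC} then established the general case: for all admissible $\ul{n}$, the functor $L_{\ul{n}}$ is smashing, and
$$ (L_{\ul{n}}X)^{\Phi B} \simeq L_{\ul{n}(B)}(X^{\Phi B}). $$
Our purpose is to give a simpler proof of their result (Theorem~\ref{thm:main}).

The proof in \cite{BC} builds $L_{\ul{n}}$ one subgroup at a time by means of fracture squares. At each stage it computes the geometric fixed points of the square, using Carrick's results on smashing localizations. Among these fixed points are generalized Tate constructions on arbitrary $E(n)$-local spectra with group action, so a blue-shift theorem for all such spectra is required. That theorem is obtained by adapting the argument of Hovey-Sadofsky \cite{HoveySadofsky}, with the height computation of Barthel, Hausmann, Naumann, Nikolaus, Noel and Stapleton \cite[Thm.~3.5]{sixauthor} as input.

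We keep the localization fixed, and filter the spectrum instead. Every $A$-spectrum is a finite extension of spectra $Y$ whose geometric fixed points vanish away from a single subgroup $B$. For such a $Y$ we show (Proposition~\ref{prop:layer}) that
$$ L_{\ul{n}}Y \simeq L_{\ul{n}(B)}S \wedge Y. $$
The point is that $E_{\ul{n}(B)} \wedge Y$ is a module over an equivariant Morava $E$-theory, and admissibility forces all such modules to be local. The theorem then follows from the exactness of $L_{\ul{n}}$.

Thus there are no fracture squares and no intermediate localizations. The only Tate construction which appears is that of Morava $E$-theory with trivial action, and we only need an upper bound for its height. We prove this bound in full (Proposition~\ref{prop:height}). No result of \cite{BC}, \cite{Carrick}, \cite{HoveySadofsky} or \cite{sixauthor} is used, nor any information about the Balmer spectrum.

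The ingredients have earlier sources. The equivariant Morava $E$-theories are essentially those of Strickland \cite{Strickland}. Passing from Morava $E$-theory to $L_nS$ by a thick subcategory argument is in the spirit of \cite{HoveySadofsky}. The height bound is one half of \cite[Thm.~3.5]{sixauthor} for the family of proper subgroups; see also Torii \cite{Torii} and Mathew-Naumann-Noel \cite{MNN}, and Balderrama-Kuhn \cite{BK} for an elementary treatment of cyclic groups. The idea of regarding Euler classes as distinct roots of the $p$-series comes from Hopkins-Kuhn-Ravenel \cite{HKR}, and Ruan \cite{Ruan} used it to prove blue-shift theorems. Our contribution is the reduction in Section~\ref{sec:proof}.

\subsection*{Organization of the paper}

Section~\ref{sec:loc} lists the classical facts we use, and states the theorem. Section~\ref{sec:euler} proves the height bound, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:G} is a supplement, which adapts the argument to an arbitrary finite group.

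\subsection*{Notation and conventions}

Everything is localized at the prime $p$, including the sphere $S$. Rings and modules are understood in the homotopy category.
\begin{align*}
A, Q & = \text{finite abelian $p$-groups} \\
\Sub(A) & = \text{the set of all $B \le A$} \\
\Sp^A & = \text{genuine $A$-spectra} \\
X^{\Phi B} & = \text{the (non-equivariant) spectrum of $B$-geometric fixed points} \\
\mc{F}_{B \nsubseteq} & = \{ C \le A \: : \: B \nsubseteq C \} \\
X[\mc{F}^{-1}] & = X \wedge \widetilde{E\mc{F}}, \: \text{for a family of subgroups $\mc{F}$} \\
q_B^* & = \text{inflation from $\Sp^{A/B}$ to $\Sp^A$} \\
W^h & = F(EQ_+, W) \in \Sp^Q, \: \text{for a non-equivariant spectrum $W$} \\
W^{\tau Q} & = (W^h)^{\Phi Q} \\
\Nbar_- & = \{-1, 0, 1, 2, \ldots, \infty\}
\end{align*}
Non-equivariant spectra are regarded as equivariant ones by inflation.

We freely use the basic properties of geometric fixed points (see \cite[II.9]{LMS}). The functors $(-)^{\Phi C}$ are exact and symmetric monoidal, they jointly detect equivalences, and on suspension spectra they are computed by taking fixed points of spaces. Moreover $(q_B^*X)^{\Phi C} \simeq X^{\Phi (CB/B)}$, so that $W^{\Phi C} \simeq W$ if $W$ is non-equivariant.

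\section{Chromatic localizations}\label{sec:loc}

\subsection*{Non-equivariant input}

For $0 \le n < \infty$, let $E_n$ be Morava $E$-theory of height $n$, where $E_0$ is $2$-periodic rational cohomology. Fix a $p$-typical coordinate $x \in E_n^0(\CC P^\infty)$, with formal group law $F$. For $0 \le j \le n$, let
$$ I_j = (p, u_1, \ldots, u_{j-1}) \subseteq E_n^0, \qquad I_0 = 0, $$
be the ideal which cuts out the locus where $F$ has height at least $j$. The following facts are standard.
\begin{enumerate}[label=(\theequation)]
\eitem The spectra $E_n$, $E(n)$ and $K(0) \vee \cdots \vee K(n)$ have the same acyclics \cite[Thm.~2.1]{Rav84}, \cite[Cor.~1.12]{Hovey}.
\label{item:bousfield}

\eitem The ring $E_n^0$ is complete local with maximal ideal $I_n$. Modulo $I_j$, the series $[p]_F(x)$ is a power series in $x^{p^j}$. Modulo $I_n$, its lowest non-zero term has degree $p^n$.
\label{item:pseries}

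\eitem The map $E_n^0 \to K(j)_0E_n$ sends $I_j$ to zero. This is because the ideal $(p, v_1, \ldots, v_{j-1}) \subseteq \BP_*$ is invariant, and maps to zero in $K(j)_*$.
\label{item:invariant}
\end{enumerate}

To treat all heights at once, we set $E_{-1} := \ast$ and $E_\infty := S$. For $n \in \Nbar_-$, we write $L_n$ for $E_n$-localization. We use the Hopkins-Ravenel theorem in the following form \cite[Thm.~7.5.6, Ch.~8]{Ravenel} (see also \cite[Thm.~4.18]{Mathew}). It is trivial for $n = -1, 0, \infty$.

\begin{thm}[Hopkins-Ravenel]\label{thm:HR}
For $n \in \Nbar_-$, the functor $L_n$ is smashing, and $L_nS$ lies in the thick subcategory generated by the spectra $E_n \wedge W$, where $W$ ranges over all spectra.
\end{thm}

\subsection*{The functors $\pmb{L_{\ul{n}}}$}

A \emph{height function} is a function $\ul{n}: \Sub(A) \to \Nbar_-$. Suppose that it is admissible, in the sense of (\ref{eq:adm}). Then $\mc{F}_{\ul{n}} = \{B : \ul{n}(B) < \infty\}$ is a family, and the spectrum of \cite{BC} is
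$$ E(\ul{n}) = S[\mc{F}_{\ul{n}}^{-1}] \vee \bigvee_{0 \le \ul{n}(B) < \infty} A/B_+ \wedge E(\ul{n}(B))[\mc{F}_{B \nsubseteq}^{-1}]. $$
The spectrum $E(\ul{n})^{\Phi B}$ is contractible if $\ul{n}(B) = -1$, is $S$ if $\ul{n}(B) = \infty$, and is otherwise a non-empty wedge of copies of $E(\ul{n}(B))$. So by \ref{item:bousfield}, for $Z \in \Sp^A$ we have
\begin{equation}\label{eq:acyclic}
E(\ul{n}) \wedge Z \simeq \ast \quad \Longleftrightarrow \quad E_{\ul{n}(B)} \wedge Z^{\Phi B} \simeq \ast \: \text{ for all $B \le A$}.
\end{equation}
This is all we need to know about $E(\ul{n})$. Let $L_{\ul{n}}$ denote $E(\ul{n})$-localization.

\begin{thm}[Behrens-Carlisle \cite{BC}]\label{thm:main}
Let $\ul{n}: \Sub(A) \to \Nbar_-$ be admissible. Then $L_{\ul{n}}$ is smashing, and for all $X \in \Sp^A$ and $B \le A$ the localization map induces an equivalence
$$ L_{\ul{n}(B)}(X^{\Phi B}) \simeq (L_{\ul{n}}X)^{\Phi B}. $$
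\end{thm}

\section{Euler classes and blue-shift}\label{sec:euler}

\subsection*{Euler classes}

Let $Q$ have $p$-rank $r$. Fix $0 \le n < \infty$, and abbreviate
$$ E := E_n, \qquad T := E_n^{\tau Q}. $$
Applying $(-)^{\Phi Q}$ to $E \to E^h$ gives a map of commutative ring spectra $E \to T$. Applying it to maps $S \to E^h$ gives a homomorphism of $E^0$-algebras
$$ E^0(BQ) = \pi_0^Q E^h \to \pi_0 T. $$
A character $\alpha: Q \to \CC^\times$ determines a map $BQ \to \CC P^\infty$, and its \emph{Euler class} is $e_\alpha := \alpha^*x \in E^0(BQ)$.

\begin{lem}\label{lem:unit}
If $\alpha \ne \beta$, then $e_\alpha - e_\beta$ maps to a unit of $\pi_0T$.
\end{lem}

\begin{proof}
The series $x -_F y \in E^0[[x,y]]$ vanishes when $x = y$, so it is divisible by $x - y$. Pulling back along $(\alpha, \beta)$, we see that $e_\alpha - e_\beta$ divides $e_\gamma$, where $\gamma = \alpha\beta^{-1}$. Multiplication by $e_\gamma$ on $E^h$ is the composite
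$$ E^h \to S^\gamma \wedge E^h \simeq E^h $$
of the map induced by $S^0 \hookrightarrow S^\gamma$ and the Thom isomorphism (which has degree zero, as $E$ is $2$-periodic). Since $\gamma \ne 1$, we have $(S^\gamma)^Q = S^0$. The composite is therefore an equivalence on $Q$-geometric fixed points.
\end{proof}

\subsection*{The height bound}

\begin{prop}\label{prop:height}
If $0 \le j \le n$ and $K(j) \wedge T \not\simeq \ast$, then $j \le n - r$.
\end{prop}

\begin{proof}
The ring homomorphism $\pi_0T \to K(j)_0T$ has non-zero target, and it kills $I_j$ by \ref{item:invariant}. So $I_j$ generates a proper ideal of $\pi_0T$, and we may choose a homomorphism from $\pi_0T/I_j$ to a field $k$.

By \ref{item:pseries} and the Weierstrass preparation theorem, we can write
$$ [p]_F(x) = (\text{unit}) \cdot g(x^{p^j}) \quad \text{in } (E^0/I_j)[[x]], $$
where $g$ is a monic polynomial of degree $p^{n-j}$. There are $p^r$ characters $\alpha$ with $\alpha^p = 1$. For each of them $\alpha^*[p]_F(x) = e_{\alpha^p} = 0$, so $e_\alpha^{p^j}$ gives a root of $g$ in $k$. The $e_\alpha$ are distinct in $k$ by Lemma~\ref{lem:unit}. So are their $p^j$th powers, since $k$ has characteristic $p$ if $j > 0$. Hence $p^r \le p^{n-j}$.
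\end{proof}

\begin{cor}\label{cor:acyclic}
Suppose that $m, n \in \Nbar_-$ satisfy $n \le m + \rk(Q)$. Then every $E_m$-acyclic spectrum $W$ is $E_n^{\tau Q}$-acyclic.
\end{cor}

\begin{proof}
There is nothing to prove if $n = -1$ or $m = \infty$. So assume $m < \infty$ and $0 \le n < \infty$, and keep the notation above. For $0 \le j \le n$ we have
$$ K(j) \wedge T \wedge W \simeq \ast, $$
by \ref{item:bousfield} if $j \le m$, and by Proposition~\ref{prop:height} if $j > m$. Thus $E \wedge T \wedge W \simeq \ast$ by \ref{item:bousfield}. Since $T$ is an $E$-module, $T \wedge W$ is a retract of this spectrum.
\end{proof}

\section{Proof of the Smash Product Theorem}\label{sec:proof}

Fix an admissible height function $\ul{n}$. In this section, an $A$-spectrum is called \emph{local} or \emph{acyclic} if it is so with respect to $E(\ul{n})$.

\subsection*{Spectra concentrated at one subgroup}

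\begin{defn}
An $A$-spectrum $Y$ is \emph{concentrated at $B$} if $Y^{\Phi C} \simeq \ast$ for all $C \ne B$.
\end{defn}

\begin{prop}\label{prop:layer}
If $Y$ is concentrated at $B$, then the map
$$ Y \to L_{\ul{n}(B)}S \wedge Y $$
is the $E(\ul{n})$-localization of $Y$.
\end{prop}

\begin{proof}
Put $n = \ul{n}(B)$. The fiber of the map is acyclic by (\ref{eq:acyclic}), so we must show that $L_nS \wedge Y$ is local. Form $E_n^h \in \Sp^{A/B}$, and consider the ring spectrum
\begin{equation}\label{eq:R}
R := (q_B^*E_n^h)[\mc{F}^{-1}_{B \nsubseteq}] \in \Sp^A.
\end{equation}
Its geometric fixed points are
$$
R^{\Phi C} \simeq
\begin{cases}
E_n^{\tau C/B}, & B \subseteq C, \\
\ast, & B \nsubseteq C,
\end{cases}
$$
and the canonical map $E_n \to R$ is an equivalence on $B$-geometric fixed points.

Let $Z$ be acyclic, so that each $Z^{\Phi C}$ is $E_{\ul{n}(C)}$-acyclic. Admissibility and Corollary~\ref{cor:acyclic} give $R^{\Phi C} \wedge Z^{\Phi C} \simeq \ast$ for all $C$, and hence $R \wedge Z \simeq \ast$. Any map from $Z$ to an $R$-module factors through $R \wedge Z$. Therefore every $R$-module is local.

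Since $Y$ is concentrated at $B$, for any non-equivariant spectrum $W$ the map
$$ E_n \wedge W \wedge Y \to R \wedge W \wedge Y $$
is an equivalence on all geometric fixed points. So its source is local. The non-equivariant spectra $V$ for which $V \wedge Y$ is local form a thick subcategory, and we have shown that it contains every $E_n \wedge W$. By Theorem~\ref{thm:HR}, it contains $L_nS$.
\end{proof}

\subsection*{Arbitrary $\pmb{A}$-spectra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the subgroups $B_1, \ldots, B_s$ of $A$ so that their orders are non-decreasing. Each $\mc{F}_i = \{B_1, \ldots, B_i\}$ is a family, so $X$ has a filtration
$$ \ast = (E\mc{F}_0)_+ \wedge X \to (E\mc{F}_1)_+ \wedge X \to \cdots \to (E\mc{F}_s)_+ \wedge X \simeq X $$
whose $i$th cofiber $Y_i$ is concentrated at $B_i$. By Proposition~\ref{prop:layer}, the spectrum $(L_{\ul{n}}Y_i)^{\Phi B}$ is contractible if $B \ne B_i$, and is $L_{\ul{n}(B)}S \wedge Y_i^{\Phi B}$ if $B = B_i$. In either case it is $E_{\ul{n}(B)}$-local. As $L_{\ul{n}}$ and $(-)^{\Phi B}$ are exact, $(L_{\ul{n}}X)^{\Phi B}$ is $E_{\ul{n}(B)}$-local too. The map $X^{\Phi B} \to (L_{\ul{n}}X)^{\Phi B}$ is an $E_{\ul{n}(B)}$-equivalence by (\ref{eq:acyclic}). This proves
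$$ L_{\ul{n}(B)}(X^{\Phi B}) \simeq (L_{\ul{n}}X)^{\Phi B}. $$

Finally, consider the canonical $E(\ul{n})$-equivalence $L_{\ul{n}}S \wedge X \to L_{\ul{n}}X$. On $B$-geometric fixed points it gives an $E_{\ul{n}(B)}$-equivalence
$$ L_{\ul{n}(B)}S \wedge X^{\Phi B} \to L_{\ul{n}(B)}(X^{\Phi B}). $$
Both sides are $E_{\ul{n}(B)}$-local by Theorem~\ref{thm:HR}, so this is an equivalence for all $B$. Thus $L_{\ul{n}}$ is smashing.
\end{proof}

\section{The case of a general finite group}\label{sec:G}

Let $G$ be any finite group. Call a conjugation invariant function $\ul{n}: \Sub(G) \to \Nbar_-$ \emph{admissible} if
$$ \ul{n}(H) \le \ul{n}(K) + 1 $$
whenever $H \trianglelefteq K \le G$ and $K/H$ is a cyclic $p$-group. Iterating, we get $\ul{n}(H) \le \ul{n}(K) + \rk(K/H)$ whenever $K/H$ is an abelian $p$-group, so this agrees with (\ref{eq:adm}) for $G = A$. Burklund, Hausmann, Levy and Meier \cite[Thm.~1.3]{BHLM} have recently shown that the same inequalities characterize the type functions of finite $G$-spectra. We do not use their theorem, but the coinduced rings below resemble the factors of their ring $M_G$.

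Filter the $G$-sphere as in Section~\ref{sec:proof}, adding one conjugacy class at a time, and let $S_H$ be the cofiber belonging to the class of $H$. The acyclics of
$$ E(\ul{n}) := \bigvee_{(H)} E_{\ul{n}(H)} \wedge S_H $$
are again described by (\ref{eq:acyclic}). Let $L_{\ul{n}}$ be the associated localization.

\begin{thm}
Let $\ul{n}: \Sub(G) \to \Nbar_-$ be admissible. Then $L_{\ul{n}}$ is smashing, and $(L_{\ul{n}}X)^{\Phi H} \simeq L_{\ul{n}(H)}(X^{\Phi H})$ for all $X \in \Sp^G$ and $H \le G$.
\end{thm}

The proof needs two further facts about a finite group $\Gamma$.
\begin{enumerate}[label=(\theequation)]
\eitem If $\Gamma$ is not a $p$-group, then $S^{\tau \Gamma} \simeq \ast$. Indeed, the transfer of $1$ from a Sylow $p$-subgroup is a unit in $\pi_0^\Gamma S^h$, because it is a unit on underlying spectra, and it maps to zero in $\pi_0S^{\tau\Gamma}$.
\label{item:sylow}

\eitem If $n < \infty$ and $\Gamma$ is not an abelian $p$-group, then $E_n^{\tau \Gamma} \simeq \ast$. For $n \ge 1$ this is due to Mathew-Naumann-Noel \cite[Prop.~5.26]{MNN}. For $n = 0$, argue as in \ref{item:sylow} with the trivial subgroup.
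\label{item:MNN}
\end{enumerate}

\begin{proof}
Fix $H \le G$ and put $n = \ul{n}(H)$. The arguments of Section~\ref{sec:proof} apply, with conjugacy classes in place of subgroups, once we have a ring $R \in \Sp^G$ such that
\begin{enumerate}
\item there is a map $E_n \to R$ which is an equivalence on $H$-geometric fixed points, and
\item for all $K \le G$, every $E_{\ul{n}(K)}$-acyclic spectrum is $R^{\Phi K}$-acyclic.
\end{enumerate}
Let $N$ be the normalizer of $H$. Define $R' \in \Sp^N$ by the formula (\ref{eq:R}), applied to $H \trianglelefteq N$, and let $R$ be its coinduction to $G$. The double coset formula gives
$$ R^{\Phi K} \simeq \prod_{gN \in (G/N)^K} (R')^{\Phi K^g} \simeq \prod_{gN \: : \: H \le K^g \le N} E_n^{\tau K^g/H}, $$
where $K^g = g^{-1}Kg$. When $K = H$, only the identity coset contributes. So the adjoint of the map $E_n \to R'$ satisfies (1).

For (2), consider a factor $E_n^{\tau\Gamma}$, with $\Gamma = K^g/H$. If $n < \infty$, then either the factor vanishes by \ref{item:MNN}, or $\Gamma$ is an abelian $p$-group and Corollary~\ref{cor:acyclic} applies. If $n = \infty$, then either the factor vanishes by \ref{item:sylow}, or $\Gamma$ is a $p$-group. In the last case, admissibility along a composition series of $\Gamma$ gives $\ul{n}(K) = \infty$, so every $E_{\ul{n}(K)}$-acyclic spectrum is contractible.
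\end{proof}

\begin{thebibliography}{BHLM26}

\bibitem[Bal22]{Balderrama}
W.~Balderrama, \emph{Total power operations in spectral sequences}, arXiv:2205.07409.

\bibitem[BC24]{BC}
M.~Behrens and J.~Carlisle, \emph{Periodic phenomena in equivariant stable homotopy theory}, arXiv:2406.19352.

\bibitem[BHLM26]{BHLM}
R.~Burklund, M.~Hausmann, I.~Levy, and L.~Meier, \emph{Periodicity in $G$-spectra}, arXiv:2612.04707.

\bibitem[BHN$^+$19]{sixauthor}
T.~Barthel, M.~Hausmann, N.~Naumann, T.~Nikolaus, J.~Noel, and N.~Stapleton, \emph{The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. \textbf{216} (2019), 215--240.

\bibitem[BK23]{BK}
W.~Balderrama and N.~J. Kuhn, \emph{An elementary proof of the chromatic Smith fixed point theorem}, arXiv:2303.02022.

\bibitem[Car19]{Carrick}
C.~Carrick, \emph{Smashing localizations in equivariant stable homotopy}, arXiv:1909.08771.

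\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000), 553--594.

\bibitem[Hov95]{Hovey}
M.~Hovey, \emph{Bousfield localization functors and Hopkins' chromatic splitting conjecture}, The \v{C}ech centennial, Contemp. Math., vol.~181, Amer. Math. Soc., 1995, pp.~225--250.

\bibitem[HS96]{HoveySadofsky}
M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3579--3585.

\bibitem[LMS86]{LMS}
L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math., vol.~1213, Springer, 1986.

\bibitem[Mat16]{Mathew}
A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016), 403--541.

\bibitem[MNN19]{MNN}
A.~Mathew, N.~Naumann, and J.~Noel, \emph{Derived induction and restriction theory}, Geom. Topol. \textbf{23} (2019), 541--636.

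\bibitem[Rav84]{Rav84}
D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Rav92]{Ravenel}
D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud., vol.~128, Princeton Univ. Press, 1992.

\bibitem[Rua23]{Ruan}
Y.~Ruan, \emph{A general blue-shift phenomenon}, arXiv:2301.05030.

\bibitem[Str11]{Strickland}
N.~P. Strickland, \emph{Multicurves and equivariant cohomology}, Mem. Amer. Math. Soc. \textbf{213} (2011), no.~1001.

\bibitem[Tor02]{Torii}
T.~Torii, \emph{The geometric fixed point spectrum of $(\mathbb{Z}/p)^k$ Borel cohomology for $E_n$ and its completion}, Recent progress in homotopy theory, Contemp. Math., vol.~293, Amer. Math. Soc., 2002.

\end{thebibliography}

\end{document}
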